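\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\def\B{\mathbf{B}}
\def\D{\mathcal{D}}
\def\E{\mathbb{E}}
\def\J{\mathcal{J}}
\def\S{\mathcal{S}}
\def\Rd{\mathbb{R}^d}
\def\Z{\mathbb{Z}}
\def\n{\boldsymbol{n}}
\def\one{\mathbf{1}}
\def\Id{\operatorname{Id}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\Stop{\operatorname{Stop}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of multilinear multi-scale sparse domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sparse domination theorem of Cao, Du, and Yabuta for sums of localized multilinear operators. It covers the same exponents and Banach spaces, and it keeps the logarithmic dependence on the regularity constant. The proof applies the ordinary dyadic Calder\'on--Zygmund decomposition to the input functions, never decomposes the dual function, and treats all interactions of good and bad parts by one estimate. The resulting sparse family is independent of the dual function.
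\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Many operators in harmonic analysis are sums $\sum_j T_j$, where $T_j$ acts at distance $2^j$, improves integrability, and is slightly smoothing. Lacey \cite{Lac19} showed how to turn such single-scale information into sparse bounds for spherical maximal functions, and Oberlin \cite{Obe} did so for singular Radon transforms. General linear theorems are due to Beltran--Roos--Seeger \cite{BRS} and to Conde-Alonso--Di Plinio--Parissis--Vempati \cite{CDPV}. Recently, Cao--Du--Yabuta \cite{CDY} proved a multilinear theorem, whose hypotheses include auxiliary estimates of a kind used in \cite{BFOPZ}.

The proof in \cite{CDY}, which is the only one we know of, is an induction on the number of scales. It decomposes all $m+1$ functions along Whitney cubes, and then modifies the decomposition of the last one to cope with quasi-Banach exponents. Each term with a bad input is cut into six pieces, two of which split into further cases. The aim of this note is to replace that argument by a direct estimate of a truncated sum on one cube.

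\subsection{Main theorem}
We work in the setting of \cite{CDY}. Let $\B_1, \ldots, \B_m, \B$ be Banach spaces, and let
\begin{align*}
1 < r_1, \ldots, r_m, s < \infty, \qquad \frac1s < \frac1r := \sum_{i=1}^m \frac{1}{r_i}.
\end{align*}
Put $r_{m+1} := s'$ and $\B_{m+1} := \B^*$. For $j \in \Z$, let $T_j$ be an $m$-linear operator that takes compactly supported simple functions $f_i : \Rd \to \B_i$ to a $\B$-valued function $T_j(\vec f)$. The Banach spaces are suppressed in the notation for norms. We write $\Delta_v f := f(\cdot + v) - f$, and $T_j \circ_i \Delta_v$ means that $\Delta_v$ is applied to the $i$-th input.

Fix $r_1^*, \ldots, r_m^* \in [1, \infty]$. For $\varnothing \ne I \subsetneq \{1, \ldots, m\}$, let $r_i(I)$ equal $r_i^*$ for $i \in I$ and $r_i$ for $i \notin I$, and let $\frac{1}{s(I)} := \sum_{i \notin I} \frac{1}{r_i}$. For an $m$-linear operator $S$, denote by $\|S\|_{(j)}$ the largest of the numbers
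\begin{align*}
2^{jd(\frac1r - \frac1s)} \|S\|_{L^{r_1} \times \cdots \times L^{r_m} \to L^s}
\quad \text{and} \quad
2^{jd \sum_{i \in I} \frac{1}{r_i^*}} \|S\|_{L^{r_1(I)} \times \cdots \times L^{r_m(I)} \to L^{s(I)}},
\end{align*}
as $I$ ranges over these sets. The hypotheses of \cite{CDY} ask for constants $A_1, \ldots, A_5 \in (0, \infty)$, $\vartheta \in (0, 1]$, and $s_1, \ldots, s_m \in (1, \infty)$ with $\sum_{i=1}^m \frac{1}{s_i} = \frac1s$, such that the following hold for all integers $j$ and $N_1 \le N_2$.
\begin{enumerate}
\item[(H1)] $T_j(\vec f)$ is supported in $\{x : \dist(x, \supp f_i) \le A_1 2^j\}$ for each $i = 1, \ldots, m$.
\smallskip
\item[(H2)] $\big\|\sum_{j=N_1}^{N_2} T_j \big\|_{L^{r_1} \times \cdots \times L^{r_m} \to L^{r, \infty}} \le A_2$.
\smallskip
\item[(H3)] $\big\|\sum_{j=N_1}^{N_2} T_j \big\|_{L^{s_1, 1} \times \cdots \times L^{s_m, 1} \to L^s} \le A_3$.
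\smallskip
\item[(H4)] $\|T_j\|_{(j)} \le A_4$.
\smallskip
\item[(H5)] $\|S\|_{(j)} \le A_5 (2^{-j} |v|)^{\vartheta}$ if $|v| \le 2^j$ and $S$ is $\Delta_v T_j$ or one of the $T_j \circ_i \Delta_v$.
\end{enumerate}

Dyadic lattices are understood in the sense of \cite{LN}. Thus a lattice contains the children of its cubes, any two of its cubes have a common ancestor, and every compact set lies in one of its cubes. A subfamily $\S$ of some dyadic lattice is \emph{$\gamma$-sparse} if there are pairwise disjoint measurable sets $E_Q \subset Q$, $Q \in \S$, with $|E_Q| \ge \gamma |Q|$. Fix $\gamma \in (0, 1)$, write $\br{f}_{Q, p} := (|Q|^{-1} \int_Q |f|^p)^{1/p}$ for $0 < p < \infty$, and set
\begin{align*}
\Lambda^*_{\vec r, s'}(\vec f, f_{m+1})
:= \sup_{\S : \gamma\text{-sparse}} \sum_{Q \in \S} |Q| \prod_{i=1}^{m+1} \br{f_i}_{Q, r_i}.
\end{align*}

\begin{theorem}[{\cite[Theorem 1.1]{CDY}}]\label{thm:main}
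Assume {\rm (H1)--(H5)}, and put
\begin{align*}
A_0 := A_2 + A_3 + A_4 \log_2(2 + A_5/A_4).
\end{align*}
Then for all integers $N_1 \le N_2$ and all $f_i \in L_c^{\infty}(\Rd; \B_i)$, $i = 1, \ldots, m+1$,
\begin{align*}
\bigg| \bigg\langle \sum_{j=N_1}^{N_2} T_j(\vec f), \, f_{m+1} \bigg\rangle \bigg|
\lesssim A_0 \, \Lambda^*_{\vec r, s'}(\vec f, f_{m+1}).
\end{align*}
The implicit constant depends only on $d, m, \gamma, \vartheta, A_1$, and the exponents.
\end{theorem}

The outer layer of our proof is known. Lerner \cite{Ler16, Ler19}, developing an argument of Lacey \cite{Lac17}, reduced sparse bounds to bounds for local $L^s$ averages of truncations. Lerner--Ombrosi \cite{LO} observed that the oscillation of a truncation is all that matters, because a weak type bound controls the missing constant; see \cite{LLO, Lor} for versions with $L^s$ oscillations. We use both ideas and include their short proofs. The expansion into good and bad inputs, and the choice between the main and the auxiliary estimates, are as in \cite{CDY}. Sorting the bad cubes by their size relative to $2^j$ is also a standard device \cite{BRS, Lac19, Obe, See}.

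Our contribution is the oscillation estimate \eqref{eq:claim}, which brings (H1)--(H5) within reach of this scheme. It rests on two observations. First, each term $u$ with a bad input has an exponent $q \ge s$ for which $\int |u|^q$ is bounded by the \emph{first} power of the measure of the bad cubes involved. These integrals can be summed over the scales, and the inequality $t \le 1 + t^q$ then bounds all the oscillations by averages of a single integrable function. Since the cube on which we estimate need not be a bad cube, no Whitney decomposition is required. Second, we sort the scales into blocks of length $L \simeq \log_2(2 + A_5/A_4)$. Each further block gains a factor $\frac12$, and each cube is counted $L$ times. This produces the logarithm without separating near scales from far ones.

\subsection{Further consequences of the proof}
We in fact write $\sum_{j=N_1}^{N_2} T_j(\vec f)$ as a sum of $L^s$ functions supported on the cubes of a sparse family that does not depend on $f_{m+1}$; see \eqref{eq:atoms}. The hypotheses (H2) and (H3) enter only through the local bounds \eqref{eq:test}. Moreover, the argument is unchanged if $r = s$ or if some $r_i = 1$. For $m = 1$ it therefore gives \cite[Theorem 1.1]{BRS} in its whole range, as the adjoint regularity condition there is the dual form of (H5) for $\Delta_v T_j$.

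\subsection{Structure of this paper}
Section \ref{sec:pre} fixes the notation and localizes the hypotheses. Section \ref{sec:red} deduces Theorem \ref{thm:main} from a proposition on truncated sums, which is proved in Section \ref{sec:main}. Apart from textbook facts, the only result we quote is the Three Lattice Theorem.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The following conventions are in force from now on.
\begin{itemize}
\item We use the $\ell^{\infty}$ norm on $\Rd$. A cube $Q$ has sidelength $\ell(Q)$ and concentric triple $3Q$. The mean of $f$ over $Q$ is $[f]_Q$.

\item We fix a dyadic lattice $\D$ whose sidelengths are the powers of $2$. The cubes of $\D$ contained in $Q$ form $\D(Q)$, and $\E_l f := \sum_{Q \in \D : \, \ell(Q) = 2^l} [f]_Q \one_Q$.

\item By (H4), $T_j$ extends continuously to $L^{r_1} \times \cdots \times L^{r_m}$. Each $h_i \in L^{r_i}$ is a limit, in norm and a.e., of compactly supported simple functions dominated by $2|h_i|$. By Fatou's lemma, the extension satisfies (H1)--(H5) with $A_2, \ldots, A_5$ multiplied by $2^m$.

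\item We take $A_1 = 1$. To arrange this, replace $T_j$ by $T_{j-c}$, where $c \ge 0$ is an integer with $2^c \ge A_1$. As $\Delta_{2^c v} f$ is a sum of $2^c$ translates of $\Delta_v f$, this only multiplies $A_4$ and $A_5$ by a constant.

\item We fix $N_1 \le N_2$ and replace $T_j$ by $0$ for $j \notin [N_1, N_2]$, which preserves the hypotheses. For $Q \in \D$ and $P \in \D(Q)$, we write
\begin{align*}
T := \sum_j T_j, \qquad
T_Q := \sum_{2^j \le \ell(Q)} T_j, \qquad
T_{P, Q} := \sum_{\ell(P) \le 2^j \le \ell(Q)} T_j.
\end{align*}
\end{itemize}

\subsection{Some auxiliary results}
Let $Q \in \D$ and $h_i \in L_c^{\infty}(\Rd; \B_i)$, and let $S$ be a sum of consecutive $T_j$ with $2^j \le \ell(Q)$. By (H1) and multilinearity,
\begin{align}\label{eq:loc}
S(\vec h) = S(h_1 \one_{3Q}, \ldots, h_m \one_{3Q}) \quad \text{a.e. on } Q.
\end{align}
Hence (H2), Kolmogorov's inequality $\br{u}_{Q, r/2} \lesssim |Q|^{-1/r} \|u\|_{L^{r, \infty}}$, and (H3) give
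\begin{align}\label{eq:test}
\br{S(\vec h)}_{Q, r/2} \lesssim A_2 \prod_{i=1}^m \br{h_i}_{3Q, r_i}
\quad \text{and} \quad
\br{S(\vec h)}_{Q, s} \lesssim A_3 \prod_{i=1}^m \|h_i\|_{L^{\infty}}.
\end{align}

We next combine (H4) and (H5). For $\varnothing \ne \sigma \subset \{1, \ldots, m\}$, define $q_{\sigma} \in [s, \infty)$ by
\begin{align}\label{eq:q}
\frac{1}{q_{\sigma}} := \min \bigg\{ \frac1s, \, \sum_{i \in \sigma} \frac{1}{r_i} \bigg\}.
\end{align}

\begin{lemma}\label{lem:single}
Let $R \in \D$ with $\ell(R) = 2^j$, and let $\varnothing \ne \sigma \subset \{1, \ldots, m\}$. Let $k_i \ge 0$, $i \in \sigma \cup \{0\}$, be integers with maximum $k$. If $h_1, \ldots, h_m \in L_c^{\infty}$ and $\E_{j-k_i} h_i = 0$ for all $i \in \sigma$, then
\begin{align*}
\br{(\Id - \E_{j-k_0}) T_j(\vec h)}_{R, q_{\sigma}}
\lesssim \min\{A_4, 2^{-\vartheta k} A_5\}
\prod_{i \in \sigma} \br{h_i}_{3R, r_i} \prod_{i \notin \sigma} \|h_i\|_{L^{\infty}}.
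\end{align*}
\end{lemma}

\begin{proof}
Write $q := q_{\sigma}$ and $\Pi := |R|^{1/q} \prod_{i \in \sigma} \br{h_i}_{3R, r_i} \prod_{i \notin \sigma} \|h_i\|_{L^{\infty}}$. By \eqref{eq:loc}, we may replace each $h_i$ by $h_i \one_{3R}$. This keeps the cancellation, since $3R$ is a union of dyadic cubes of sidelength $2^j$. For the operators $S$ in (H4) and (H5), we then have
\begin{align}\label{eq:S}
\|S(\vec h)\|_{L^q} \lesssim \|S\|_{(j)} \, \Pi.
\end{align}
Indeed, if $q = s$, use the first norm in the definition of $\|S\|_{(j)}$. Otherwise $I := \{1, \ldots, m\} \setminus \sigma$ is a nonempty proper subset with $q = s(I)$, and we use the norm indexed by $I$. Taking $S = T_j$ proves the bound with $A_4$.

For the other bound, put $l := j - k$. Let $\chi_v(x) := 1$ if $x$ and $x+v$ lie in the same dyadic cube of sidelength $2^l$, and $\chi_v(x) := 0$ otherwise. Since $\int \chi_v(x) \, dv = 2^{ld}$ and $\chi_{-v}(x+v) = \chi_v(x)$, every locally integrable $h$ satisfies
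\begin{align}\label{eq:E}
\E_l h - h
= 2^{-ld} \int_{|v| \le 2^l} \chi_v \, \Delta_v h \, dv
= 2^{-ld} \int_{|v| \le 2^l} \Delta_v (\chi_{-v} h) \, dv.
\end{align}
If $k = k_0$, apply the first formula to $h = T_j(\vec h)$. If $k = k_i$ with $i \in \sigma$, apply the second to $h = h_i$, for which $\E_l h_i = 0$. In this case the integrand is a continuous $L^{r_i}$-valued function of $v$, so $T_j$ passes under the integral; note also that $|\chi_{-v} h_i| \le |h_i|$. In both cases Minkowski's inequality, \eqref{eq:S}, and (H5) give $\|(\Id - \E_{j-k_0}) T_j(\vec h)\|_{L^q} \lesssim 2^{-\vartheta k} A_5 \Pi$.
\end{proof}

\section{A local reduction of the main theorem}\label{sec:red}

\subsection{Stopping time argument}
The following standard lemma removes the tripled cubes and adjusts the sparseness constant; compare \cite[Section 3.1]{CDY}.

\begin{lemma}\label{lem:triple}
Write $\pi(R) := \prod_{i=1}^{m+1} \br{f_i}_{R, r_i}$. If $\S \subset \D$ is finite and $\frac12$-sparse, then
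\begin{align*}
\sum_{Q \in \S} |Q| \, \pi(3Q) \lesssim \Lambda^*_{\vec r, s'}(\vec f, f_{m+1}).
\end{align*}
\end{lemma}

\begin{proof}
The Three Lattice Theorem \cite[Theorem 3.1]{LN} states that $\{3Q : Q \in \D\}$ is a union of $3^d$ dyadic lattices. So we may assume that $\mathcal{R} := \{3Q : Q \in \S\}$ lies in one lattice. Let $K := (m+1)/(1-\gamma)$. Select the maximal cubes of $\mathcal{R}$. Whenever $R$ has been selected, select also the maximal $R' \in \mathcal{R}$ with $R' \subset R$ and $\pi(R') > K^{m+1} \pi(R)$. Each such $R'$ has $\br{f_i}_{R', r_i} > K \br{f_i}_{R, r_i}$ for some $i$, so their total measure is at most $(m+1) K^{-1} |R| = (1-\gamma)|R|$. Thus the selected family $\mathcal{F}$ is $\gamma$-sparse. Assigning each $3Q$ to the smallest selected cube containing it, we get
\[
\sum_{Q \in \S} |Q| \, \pi(3Q)
\le K^{m+1} \sum_{R \in \mathcal{F}} \pi(R) \sum_{Q \in \S : \, Q \subset R} |Q|
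\le 2 K^{m+1} \sum_{R \in \mathcal{F}} |R| \, \pi(R). \qedhere
\]
\end{proof}

\subsection{A proposition on truncated sums}
Theorem \ref{thm:main} follows by iterating the next statement.

\begin{proposition}\label{prop:main}
Let $Q \in \D$ and $f_i \in L_c^{\infty}(\Rd; \B_i)$, $i = 1, \ldots, m$. There is a set $\Omega$ with $|\Omega| \le \frac12 |Q|$ such that
\begin{align*}
\br{T_{P, Q}(\vec f)}_{P, s} \lesssim A_0 \prod_{i=1}^m \br{f_i}_{3Q, r_i}
\quad \text{for all } P \in \D(Q) \text{ with } P \not\subset \Omega.
\end{align*}
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let $Q \in \D$ with $\ell(Q) \ge 2^{N_1}$, and take $\Omega$ from Proposition \ref{prop:main}. The maximal cubes $P \in \D(Q)$ with $P \subset \Omega$ or $\ell(P) < 2^{N_1}$ form a finite partition $\mathcal{P}$ of $Q$ into proper subcubes. Their parents $\widehat{P}$ are not contained in $\Omega$. Hence $a_Q := \sum_{P \in \mathcal{P}} \one_P T_{\widehat{P}, Q}(\vec f)$ satisfies
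\begin{align*}
\int |a_Q|^s
\le 2^d \sum_{P \in \mathcal{P}} |P| \, \br{T_{\widehat{P}, Q}(\vec f)}_{\widehat{P}, s}^s
\lesssim |Q| \Big( A_0 \prod_{i=1}^m \br{f_i}_{3Q, r_i} \Big)^s.
\end{align*}
The cubes of $\Stop(Q) := \{P \in \mathcal{P} : \ell(P) \ge 2^{N_1}\}$ lie in $\Omega$, so they cover at most half of $Q$. For the other $P \in \mathcal{P}$ we have $T_P = 0$. Since $T_Q = T_{\widehat{P}, Q} + T_P$,
\begin{align*}
\one_Q T_Q(\vec f) = a_Q + \sum_{P \in \Stop(Q)} \one_P T_P(\vec f).
\end{align*}

By (H1), some $Q_0 \in \D$ with $\ell(Q_0) \ge 2^{N_2}$ contains the support of $T(\vec f)$. Iterate the last identity, starting from $Q_0$. The process ends after finitely many steps and gives a finite $\frac12$-sparse family $\S \subset \D$ with
\begin{align}\label{eq:atoms}
T(\vec f) = \sum_{Q \in \S} a_Q, \qquad
a_Q = a_Q \one_Q, \qquad
\br{a_Q}_{Q, s} \lesssim A_0 \prod_{i=1}^m \br{f_i}_{3Q, r_i}.
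\end{align}
By H\"older's inequality, $|\br{a_Q, f_{m+1}}| \lesssim A_0 |Q| \, \pi(3Q)$. Lemma \ref{lem:triple} finishes the proof.
\end{proof}

\section{The estimate for truncated sums}\label{sec:main}
We now prove Proposition \ref{prop:main}. Replace $T_j$ by $0$ when $2^j > \ell(Q)$, so that $T = T_Q$. By \eqref{eq:loc} and homogeneity, we may assume that each $f_i$ vanishes outside $3Q$ and that $\br{f_i}_{3Q, r_i} = 1$.

Let $\varphi := \sum_{i=1}^m |f_i|^{r_i}$ and $K_0 := 4m \, 9^d$. Let $\J$ be the family of maximal cubes $J \in \D$ with $[\varphi]_J > K_0$. Since $\int \varphi = m \, 3^d |Q|$, the set $\Omega_1 := \bigcup_{J \in \J} 3J$ satisfies
\begin{align}\label{eq:O1}
|\Omega_1| \le 3^d \sum_{J \in \J} |J| \le \tfrac14 |Q|.
\end{align}
Put $b_{i, J} := (f_i - [f_i]_J) \one_J$ and $g_i := f_i - \sum_{J \in \J} b_{i, J}$. We have $[\varphi]_J \le 2^d K_0$, and $\varphi \le K_0$ a.e. outside the cubes of $\J$. Therefore
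\begin{align}\label{eq:CZ}
\|g_i\|_{L^{\infty}} \lesssim 1
\quad \text{and} \quad
\int |b_{i, J}|^{r_i} \lesssim |J|.
\end{align}

Suppose that $R \in \D$ and $R \not\subset \Omega_1$. None of the $3^d$ dyadic cubes $R'$ of sidelength $\ell(R)$ that make up $3R$ lies in a cube $J \in \J$, for otherwise $R \subset 3R' \subset 3J$. Thus, for such $R$,
\begin{align}\label{eq:good}
[\varphi]_{3R} \le K_0,
\quad \text{and} \quad
\ell(J) < \ell(R) \text{ for all } J \in \J \text{ that meet } 3R.
\end{align}

We claim that there is a function $H \ge 0$ with $\int H \lesssim |Q|$ and the following property. For each $P \in \D(Q)$ with $P \not\subset \Omega_1$, there is $c_P \in \B$ such that
\begin{align}\label{eq:claim}
\br{T_{P, Q}(\vec f) - T_{P, Q}(\vec g) - c_P}_{P, s} \lesssim A_0 (1 + [H]_P).
\end{align}

Let us first see how the claim implies the proposition. By \eqref{eq:test}, the function
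\begin{align*}
G := H + |A_2^{-1} T(\vec f)|^{r/2} + |A_3^{-1} T(\vec g)|^s
\end{align*}
has $[G]_Q \lesssim 1$. The union $\Omega_2$ of all $P \in \D(Q)$ with $[G]_P > 4 [G]_Q$ has measure at most $\frac14 |Q|$. Set $\Omega := \Omega_1 \cup \Omega_2$, and let $P \in \D(Q)$ with $P \not\subset \Omega$. Then $[G]_P \lesssim 1$, and $\br{f_i}_{3P, r_i} \lesssim 1$ by \eqref{eq:good}. Write $T_{P, Q} = T - \sum_{2^j < \ell(P)} T_j$. Estimating the first term by $G$, and the second by \eqref{eq:test} on $P$, we obtain
\begin{align*}
\br{T_{P, Q}(\vec f)}_{P, r/2} \lesssim A_2
\quad \text{and} \quad
\br{T_{P, Q}(\vec g)}_{P, s} \lesssim A_3.
\end{align*}
The second bound and \eqref{eq:claim} give $\br{T_{P, Q}(\vec f) - c_P}_{P, s} \lesssim A_0$. As $r/2 < s$, the first then gives
\begin{align*}
|c_P| \lesssim \br{T_{P, Q}(\vec f)}_{P, r/2} + \br{T_{P, Q}(\vec f) - c_P}_{P, r/2} \lesssim A_0.
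\end{align*}
Hence $\br{T_{P, Q}(\vec f)}_{P, s} \lesssim A_0$, as required. Only the claim is left.

\medskip
\noindent{\bf $\bullet$ Construction of $H$.}
Let $L := \lceil \vartheta^{-1} \log_2(2 + A_5/A_4) \rceil$. Then $2^{-\vartheta L} \le \min\{\frac12, A_4/A_5\}$, and
\begin{align}\label{eq:L}
L A_4 \lesssim A_0, \qquad
\min\{A_4, 2^{-\vartheta n L} A_5\} \le 2^{1-n} A_4 \quad (n = 0, 1, \ldots).
\end{align}
Divide the cubes of sidelength at most $2^j$ into the blocks
\begin{align*}
\D_{j, n} := \{J \in \D : 2^{j - (n+1)L} < \ell(J) \le 2^{j - nL}\}, \qquad n \ge 0.
\end{align*}
For fixed $n$, each cube belongs to $\D_{j, n}$ for exactly $L$ values of $j$. Define
\begin{align*}
f_i^{j, -1} := g_i
\quad \text{and} \quad
f_i^{j, n} := \sum_{J \in \J \cap \D_{j, n}} b_{i, J}, \quad n \ge 0.
\end{align*}
These functions are bounded and compactly supported, and $\E_{j - nL} f_i^{j, n} = 0$ for $n \ge 0$.

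Let $\n = (n_0, n_1, \ldots, n_m)$ range over the integer vectors with $n_0 \ge 0$ and $n_1, \ldots, n_m \ge -1$ for which $\sigma := \{i \ge 1 : n_i \ge 0\}$ is nonempty. Write $q(\n) := q_{\sigma}$ and $|\n| := \max_i n_i$, and note that $\sum_{\n} 2^{-|\n|} \le \sum_{n \ge 0} (n+2)^{m+1} 2^{-n} \lesssim 1$. Set
\begin{align*}
u_{j, \n} & := 2^{|\n|} A_4^{-1} (\Id - \E_{j - n_0 L}) \, T_j(f_1^{j, n_1}, \ldots, f_m^{j, n_m}),
\\
H & := \frac1L \sum_{\n} 2^{-|\n|} \sum_j |u_{j, \n}|^{q(\n)}.
\end{align*}

To bound $\int H$, let $E_{j, \n}$ be the union of the cubes in $\J \cap \bigcup_{i \in \sigma} \D_{j, n_i}$. Let $R \in \D$ with $\ell(R) = 2^j$. Each of these cubes lies in $3R$ or is disjoint from it, so \eqref{eq:CZ} gives
\begin{align*}
\br{f_i^{j, n_i}}_{3R, r_i}^{r_i} \lesssim \beta_R := \frac{|E_{j, \n} \cap 3R|}{|3R|} \le 1, \qquad i \in \sigma.
\end{align*}
Apply Lemma \ref{lem:single} with $k_i = n_i L$. By \eqref{eq:L} and \eqref{eq:q},
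\begin{align*}
\br{u_{j, \n}}_{R, q(\n)} \lesssim \prod_{i \in \sigma} \beta_R^{1/r_i} \le \beta_R^{1/q(\n)}.
\end{align*}
Raise this to the power $q(\n)$, multiply by $|R|$, and sum over $R$ and $j$. In view of \eqref{eq:O1},
\begin{align*}
\sum_j \int |u_{j, \n}|^{q(\n)}
\lesssim \sum_j |E_{j, \n}|
\le m L \sum_{J \in \J} |J|
\lesssim L |Q|.
\end{align*}
This shows that $\int H \lesssim |Q|$.

\medskip
\noindent{\bf $\bullet$ Proof of \eqref{eq:claim}.}
Fix $P \in \D(Q)$ with $P \not\subset \Omega_1$. Given $j$ with $2^j \ge \ell(P)$, let $R \in \D$ be the cube of sidelength $2^j$ containing $P$, and let $n_0 \ge 0$ be determined by $P \in \D_{j, n_0}$. Since $R \not\subset \Omega_1$, \eqref{eq:good} shows that $f_i = \sum_{n \ge -1} f_i^{j, n}$ on $3R$, with convergence in $L^{r_i}$. We expand $T_j(\vec f)$, using \eqref{eq:loc} and the continuity of $T_j$, and obtain in $L^s(R)$
\begin{align*}
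(\Id - \E_{j - n_0 L}) \big( T_j(\vec f) - T_j(\vec g) \big)
= A_4 \sum_{\n : \, P \in \D_{j, n_0}} 2^{-|\n|} u_{j, \n}.
\end{align*}
As $\ell(P) \le 2^{j - n_0 L}$, the function $\E_{j - n_0 L}(T_j(\vec f) - T_j(\vec g))$ is constant on $P$. Let $c_P$ be the sum of these constants over $j$. Since $q(\n) \ge s$,
\begin{align*}
\br{u_{j, \n}}_{P, s} \le \br{u_{j, \n}}_{P, q(\n)} \le 1 + \big[ |u_{j, \n}|^{q(\n)} \big]_P.
\end{align*}
Consequently, the left-hand side of \eqref{eq:claim} is at most
\begin{align*}
A_4 \sum_{\n} 2^{-|\n|} \sum_{j : \, P \in \D_{j, n_0}} \Big( 1 + \big[ |u_{j, \n}|^{q(\n)} \big]_P \Big)
\lesssim L A_4 (1 + [H]_P),
\end{align*}
because the inner sum has $L$ terms. By \eqref{eq:L}, this proves \eqref{eq:claim}, and with it Proposition \ref{prop:main}. \qed

\begin{thebibliography}{99}

\bibitem{BRS}D. Beltran, J. Roos, and A. Seeger,
\emph{Multi-scale sparse domination},
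Mem. Amer. Math. Soc. \textbf{298} (2024), no. 1491.

\bibitem{BFOPZ}T. Borges, B. Foster, Y. Ou, J. Pipher, and Z. Zhou,
\emph{Sparse bounds for the bilinear spherical maximal function},
J. London Math. Soc. (2) \textbf{107} (2023), 1409--1449.

\bibitem{CDY}M. Cao, B. Du, and K. Yabuta,
\emph{Multi-scale analysis for multilinear operators},
arXiv:2610.16088.

\bibitem{CDPV}J.M. Conde-Alonso, F. Di Plinio, I. Parissis, and M.N. Vempati,
\emph{A metric approach to sparse domination},
arXiv:2009.00336.

\bibitem{Lac17}M.T. Lacey,
\emph{An elementary proof of the $A_2$ bound},
Israel J. Math. \textbf{217} (2017), 181--195.

\bibitem{Lac19}M.T. Lacey,
\emph{Sparse bounds for spherical maximal functions},
J. Anal. Math. \textbf{139} (2019), 613--635.

\bibitem{Ler16}A.K. Lerner,
\emph{On pointwise estimates involving sparse operators},
New York J. Math. \textbf{22} (2016), 341--349.

\bibitem{Ler19}A.K. Lerner,
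\emph{A weak type estimate for rough singular integrals},
Rev. Mat. Iberoam. \textbf{35} (2019), 1583--1602.

\bibitem{LLO}A.K. Lerner, E. Lorist, and S. Ombrosi,
\emph{Operator-free sparse domination},
Forum Math. Sigma \textbf{10} (2022), No. e15.

\bibitem{LN}A.K. Lerner and F. Nazarov,
\emph{Intuitive dyadic calculus: the basics},
Expo. Math. \textbf{37} (2019), 225--265.

\bibitem{LO}A.K. Lerner and S. Ombrosi,
\emph{Some remarks on the pointwise sparse domination},
J. Geom. Anal. \textbf{30} (2020), 1011--1027.

\bibitem{Lor}E. Lorist,
\emph{On pointwise $\ell^r$-sparse domination in a space of homogeneous type},
J. Geom. Anal. \textbf{31} (2021), 9366--9405.

\bibitem{Obe}R. Oberlin,
\emph{Sparse bounds for a prototypical singular Radon transform},
Canad. Math. Bull. \textbf{62} (2019), 405--415.

\bibitem{See}A. Seeger,
\emph{Singular integral operators with rough convolution kernels},
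J. Amer. Math. Soc. \textbf{9} (1996), 95--105.

\end{thebibliography}
\end{document}
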